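\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{waisttheorem}{Theorem 3.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Noetherian Rings Whose Bracket Powers Commute With Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bracket power of an ideal, Frobenius map, Ohm--Rush content, Gorenstein ring, commutative semifield}
\subjclass[2020]{Primary 13A35; Secondary 13A15, 13E10, 13H10, 12K10}

\begin{document}

\begin{abstract}
We determine the Noetherian rings of prime characteristic in which bracket powers commute with finite intersections of ideals. In particular we classify the Artinian rings whose Frobenius map is Ohm--Rush, which settles the Artinian case of a problem of Epstein.
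\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring of prime characteristic $p$ and let $q=p^e$ with $e\ge 1$. The \emph{bracket power} $I^{[q]}$ of an ideal $I$ is the ideal generated by the $q$-th powers of the elements of $I$.

For any two ideals one has $(I\cap J)^{[q]}\subseteq I^{[q]}\cap J^{[q]}$. The theorem of Kunz \cite{Ku} says that a Noetherian ring is regular if and only if the map $x\mapsto x^q$ is flat. A regular ring therefore satisfies
\begin{equation}\tag{$B_q$}
(I\cap J)^{[q]}=I^{[q]}\cap J^{[q]}\qquad\text{for all ideals } I,J .
\end{equation}

This condition belongs to the theory of content ideals. An $R$-module $M$ is \emph{Ohm--Rush} if for each $f\in M$ there is a smallest ideal $c(f)$ with $f\in c(f)M$. For $M=R[t]$, this ideal is generated by the coefficients of $f$. An equivalent requirement is that $(\bigcap I_\lambda)M=\bigcap I_\lambda M$ for every family of ideals \cite{OR}. The ring $R$ is \emph{Frobenius Ohm--Rush} \cite{DEST} if it is Ohm--Rush as a module over itself through the Frobenius map, that is, if
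\begin{equation}\label{eq:FOR}
\Bigl(\bigcap_\lambda I_\lambda\Bigr)^{[p]}=\bigcap_\lambda I_\lambda^{[p]}
\qquad\text{for every family of ideals } I_\lambda .
\end{equation}
For work on this condition and its variants see \cite{DEST}, \cite{E1}, \cite{E2} and \cite{KLZ}.

Epstein \cite{E1} proved that a reduced Noetherian ring whose bracket powers commute with finite intersections is regular. He observed that $k[x]/(x^2)$ satisfies \eqref{eq:FOR} as well, and raised the problem of characterizing the rings whose Frobenius map is Ohm--Rush \cite[Example 7 and Remark 8]{E1}. Recently he showed that a Noetherian ring satisfying \eqref{eq:FOR} is the product of a regular ring and finitely many Artinian local rings \cite[Proposition 3.9]{E2}. The Artinian local rings that can occur were left undetermined.

An Artinian local ring $(A,\m)$ satisfies $(B_q)$ for trivial reasons if $\m^{[q]}=0$, or if its ideals form a chain. Our main theorem shows that there are further examples, and lists all of them.

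To state it we need one construction. By a \emph{commutative division algebra} over a field $k$ we mean a finite-dimensional $k$-vector space $D$ with a commutative bilinear product that has an identity and no zero-divisors. The product need \emph{not} be associative. We write
\[
A(D)=k\oplus Dt\oplus Dt^2,\qquad (ut)(vt)=(uv)t^2,
\]
for the graded $k$-algebra in which all products of degree at least three vanish. It is a commutative and associative Artinian local ring.

\begin{theorem}\label{thm:main}
A Noetherian ring of characteristic $p$ satisfies $(B_q)$ if and only if it is a finite product of rings, each of which is either regular or an Artinian local ring $(A,\m,k)$ of one of the following types.
\begin{enumerate}
\item[(a)] $\m^{[q]}=0$.
\item[(b)] $\m$ is principal.
\item[(c)] $q\ge 3$ and, as graded $k$-algebras,
\[
\gr_\m(A)\cong (k+tL[t])/t^{q+1}L[t],
\]
where $L\ne k$ is a finite separable field extension of $k$.
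\item[(d)] $q=2$ and $A\cong A(D)$, where $D\neq k$ is a commutative division algebra over $k$ that is spanned by its squares.
\end{enumerate}
\end{theorem}

If $k$ is perfect, the condition on squares in (d) holds automatically (Remark~\ref{rem:perfect}). For Epstein's problem the theorem gives the following.

\begin{corollary}\label{cor:FOR}
An Artinian local ring is Frobenius Ohm--Rush if and only if it is of one of the types {\rm (a)--(d)} with $q=p$. A Noetherian ring is Frobenius Ohm--Rush if and only if it is the product of a (possibly zero) regular Frobenius Ohm--Rush ring and finitely many such Artinian rings.
\end{corollary}

Regular rings that are $F$-finite, or excellent and local, are known to satisfy \eqref{eq:FOR}; see \cite{KLZ} and \cite{DEST}. So for $F$-finite rings and for excellent local rings, \eqref{eq:FOR} is equivalent to $(B_p)$, and the classification is complete. We do not decide which of the remaining regular rings satisfy \eqref{eq:FOR}, and we do not treat non-Noetherian rings.

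The proof runs as follows. In a local ring satisfying $(B_q)$, the kernel of $x\mapsto x^q$ is comparable under inclusion with every ideal. An ideal with this property is called a \emph{waist}. The main step is a description of the rings that have a waist, valid in any characteristic.

\begin{waisttheorem}
Let $(R,\m)$ be a Noetherian local ring of embedding dimension $n$, and let $K$ be a waist with $0\ne K\ne\m$. Put $K'=K:\m$. Then $K\subseteq\m^2$, and
\begin{enumerate}
\item[(a)] $x\m=K$ for every $x\in K'\setminus K$;
\item[(b)] $K'/K$ has length $n$, and $yK'=K$ for every $y\in\m\setminus\m^2$;
\item[(c)] if $\m K\ne0$, then $y\m=\m^2$ for every $y\in\m\setminus\m^2$.
\end{enumerate}
\end{waisttheorem}

Every ideal of colength one in $K$ turns out to define a zero-dimensional Gorenstein ring. Duality in these rings gives (b), and a count of lengths then gives (c). Testing an equality of ideals in zero-dimensional Gorenstein quotients is an established device in the study of content ideals; see \cite{HH} and \cite[Sections 3 and 4]{CHH}.

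In Section 4 we apply Theorem~3.1 to the kernel of the Frobenius map and prove Theorem~\ref{thm:main}. Section 5 contains examples. They show that $(B_q)$ is not preserved by finite \'etale extensions, that a ring of type (c) need not be graded, and that the number of finite rings of type (d) is not bounded by a polynomial in their order.

\section{The kernel of the Frobenius map}

We write $\ell(M)$ for the length of a module $M$ and $\mu(M)$ for its minimal number of generators.

\begin{definition}
A proper ideal $K$ of a local ring $(R,\m)$ is a \emph{waist} if for every ideal $I$ either $I\subseteq K$ or $K\subseteq I$.
\end{definition}

Equivalently, $K\subseteq (x)$ for every $x\notin K$. A unit multiple of such an $x$ does not lie in $K$, so in fact
\begin{equation}\label{eq:waist}
K\subseteq x\m\qquad\text{for every } x\notin K .
\end{equation}

\begin{lemma}\label{lem:power}
A nonzero waist $K$ of a Noetherian local ring $(R,\m)$ is a power of $\m$.
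\end{lemma}

\begin{proof}
By Krull's intersection theorem there is a largest $j$ with $K\subseteq\m^j$. If there were an element $x\in\m^j\setminus K$, then \eqref{eq:waist} would give $K\subseteq\m^{j+1}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\varphi\colon (R,\m)\to S$ be a local homomorphism of local rings. If $(I\cap J)S=IS\cap JS$ for all principal ideals $I,J$ of $R$, then $\ker\varphi$ is a waist.
\end{lemma}

\begin{proof}
Let $x\notin\ker\varphi$ and $y\in\ker\varphi$, and put $H=(x)\cap(x+y)$. Since $\varphi(x+y)=\varphi(x)$, the hypothesis gives $HS=\varphi(x)S$. If $H\subseteq x\m$, then $\varphi(x)\in\varphi(x)\m S$, which forces $\varphi(x)=0$. Hence $H=(x)$. The same argument with $x+y$ in place of $x$ gives $H=(x+y)$. Therefore $y\in(x)$.
\end{proof}

The proofs below use only part of $(B_q)$, and it is convenient to name that part.

\begin{definition}
A ring of characteristic $p$ satisfies $(B_q')$ if $(I\cap J)^{[q]}=I^{[q]}\cap J^{[q]}$ for every ideal $I$ and every principal ideal $J$.
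\end{definition}

\begin{remark}\label{rem:local}
Bracket powers and finite intersections commute with localization. Hence $(B_q)$ and $(B_q')$ pass to localizations. Each of $(B_q)$, $(B_q')$ and \eqref{eq:FOR} holds in a finite product of rings if and only if it holds in every factor.
\end{remark}

The next reduction is essentially Epstein's; see \cite{E1} for reduced rings and \cite[Proposition 3.9]{E2} for rings satisfying \eqref{eq:FOR}. We include a proof because we need it under the weaker hypothesis $(B_q')$.

\begin{proposition}\label{prop:reduction}
A Noetherian local ring $(R,\m)$ satisfying $(B_q')$ is Artinian or regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}, the ideal $K=\{x\in R: x^q=0\}$ is a waist. If $K\neq0$, then $K$ is a power of $\m$ by Lemma~\ref{lem:power}. Since $K$ consists of nilpotent elements, $R$ is Artinian. So we may assume that $K=0$, that is, that $R$ is reduced.

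Suppose that $R$ is not a domain, and let $P$ be a minimal prime. Then $P\ne0$. Choose $x\in P$ outside the other minimal primes, and choose $y\notin P$ inside all the other minimal primes. Then $yP=0$, and $x$ is a nonzerodivisor on $P$. For every $j\ge1$ we have
\[
(x^j)\cap(x^j+y^j)=x^jP .
\]
Indeed, if $r(x^j+y^j)\in(x^j)$, then $ry^j\in P$ and so $r\in P$. Conversely, $r(x^j+y^j)=rx^j$ for $r\in P$. Taking $j=1$ and $j=q$ and applying $(B_q')$, we obtain $x^qP^{[q]}=x^qP$. Thus $P=P^{[q]}\subseteq\m P$, contrary to Nakayama's lemma.

So $R$ is a domain. Let $I$ be an ideal and let $r\ne0$. Since $I\cap(r)=r(I:r)$ and $I^{[q]}\cap(r^q)=r^q(I^{[q]}:r^q)$, condition $(B_q')$ gives
\[
(I:r)^{[q]}=I^{[q]}:r^q .
\]
Let $M$ denote $R$ viewed as an $R$-module through $x\mapsto x^q$. The last equality says that
\[
0\longrightarrow R/(I:r)\xrightarrow{\ r\ }R/I\longrightarrow R/(I+(r))\longrightarrow0
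\]
remains exact after tensoring with $M$. Hence $\Tor_1^R(R/I,M)$ maps onto $\Tor_1^R(R/(I+(r)),M)$. Starting from $I=0$ and adding one generator at a time, we find that $\Tor_1^R(R/I,M)=0$ for all $I$. Therefore $M$ is flat, and $R$ is regular by the theorem of Kunz.
\end{proof}

\section{Waists and Gorenstein quotients}

\begin{theorem}\label{thm:waist}
Let $(R,\m)$ be a Noetherian local ring of embedding dimension $n$, and let $K$ be a waist with $0\ne K\ne\m$. Put $K'=K:\m$. Then $K\subseteq\m^2$, and
\begin{enumerate}
\item[(a)] $x\m=K$ for every $x\in K'\setminus K$;
\item[(b)] $K'/K$ has length $n$, and $yK'=K$ for every $y\in\m\setminus\m^2$;
\item[(c)] if $\m K\ne0$, then $y\m=\m^2$ for every $y\in\m\setminus\m^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:power}, $K=\m^j$ with $j\ge2$. In particular $R/\m K$ is Artinian and $K\subsetneq K'\subseteq\m$.

(a) For $x\in K'\setminus K$ we have $x\m\subseteq K$ by the definition of $K'$, and $K\subseteq x\m$ by \eqref{eq:waist}. It follows that
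\begin{equation}\label{eq:gens}
\m K'=K\qquad\text{and}\qquad \mu(K)\le n .
\end{equation}

(b) Let $Q$ be any ideal with $\m K\subseteq Q\subseteq K$ and $\ell(K/Q)=1$. Such ideals exist because $K\neq0$. If $z\notin K$, then $z\m$ contains $K$ and so is not contained in $Q$. Hence
\[
Q:\m=K\qquad\text{and}\qquad Q:\m^2=K' .
\]
The first equality shows that the Artinian ring $R/Q$ has a simple socle, so it is Gorenstein. For every ideal $\mathfrak a\supseteq Q$, duality over $R/Q$ gives
\[
Q:(Q:\mathfrak a)=\mathfrak a\qquad\text{and}\qquad
\ell\bigl((Q:\mathfrak a)/Q\bigr)=\ell(R/\mathfrak a)
\]
(see \cite[Section 3.2]{BH}). Taking $\mathfrak a=\m^2$, which contains $Q$, we obtain
\begin{equation}\label{eq:dual}
Q:K'=\m^2\qquad\text{and}\qquad\ell(K'/Q)=n+1 .
\end{equation}
Thus $\ell(K'/K)=n$.

Now let $y\in\m$, so that $yK'\subseteq K$, and suppose that $yK'\ne K$. By Nakayama's lemma, $yK'+\m K\neq K$. We may therefore choose $Q$ as above so that it contains $yK'$. Then $y\in\m^2$ by \eqref{eq:dual}.

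(c) Let $y\in\m\setminus\m^2$. By (b) and \eqref{eq:gens},
\begin{equation}\label{eq:yK}
\m K=y\m K'=yK .
\end{equation}
We claim that multiplication by $y$ induces an injective map $R/K\to R/\m K$. If not, the kernel meets the socle $K'/K$ of $R/K$, so $yx\in\m K$ for some $x\in K'\setminus K$. By \eqref{eq:yK} and (a),
\[
\m K=yK=yx\m\subseteq\m^2K .
\]
Nakayama's lemma gives $\m K=0$, a contradiction. This proves the claim.

Since $y\notin K$, we have $\m K\subseteq K\subseteq(y)$, so the cokernel of this map is $R/(y)$. Comparing lengths and using \eqref{eq:gens}, we get
\[
\ell(R/(y))=\ell(R/\m K)-\ell(R/K)=\mu(K)\le n .
\]
On the other hand $\ell(R/((y)+\m^2))=n$. Hence $\m^2\subseteq(y)$. No unit multiple of $y$ lies in $\m^2$, so $\m^2=y\m$.
\end{proof}

The theorem restricts the kernel of any local Ohm--Rush algebra, in any characteristic.

\begin{corollary}
Let $(R,\m)$ be a Noetherian local ring, and let $R\to S$ be a local homomorphism of local rings for which $S$ is an Ohm--Rush $R$-module. If the kernel $K$ is neither $0$ nor $\m$, then either $R$ is Artinian and $K$ is its socle, or $y\m=\m^2$ for every $y\in\m\setminus\m^2$.
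\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:kernel} and~\ref{lem:power}, $K$ is a waist and a power of $\m$. If $\m K\ne0$, apply Theorem~\ref{thm:waist}(c). If $\m K=0$, then $R$ is Artinian and $K$ lies in the socle. By \eqref{eq:waist}, no element outside $K$ is killed by $\m$.
\end{proof}

\section{The classification}

We first describe the rings of types (c) and (d) by a single set of conditions.

\begin{definition}\label{def:exc}
An Artinian local ring $(A,\m,k)$ of characteristic $p$ and embedding dimension $n$ is \emph{$q$-exceptional} if $n\ge2$ and
\begin{enumerate}
\item[(E1)] $y\m=\m^2$ for every $y\in\m\setminus\m^2$;
\item[(E2)] $\m^{q+1}=0$;
\item[(E3)] $\mu(\m^{[q]})=n$.
\end{enumerate}
\end{definition}

Given (E2), condition (E3) says that the $q$-th powers of a minimal generating set of $\m$ are linearly independent in the $k$-vector space $\m^q$.

\begin{theorem}\label{thm:artinian}
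For an Artinian local ring $(A,\m,k)$ of characteristic $p$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ satisfies $(B_q)$.
\item[(ii)] $A$ satisfies $(B_q')$.
\item[(iii)] $\m^{[q]}=0$, or $\m$ is principal, or $A$ is $q$-exceptional.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

Assume (ii), and suppose that $\m^{[q]}\ne0$ and $n=\mu(\m)\ge2$. By Lemma~\ref{lem:kernel}, the ideal $K=\{x\in A:x^q=0\}$ is a waist. It is not $\m$. It is not $0$ either, since it contains the socle of $A$. Thus Theorem~\ref{thm:waist} applies, and in particular $K\subseteq\m^2$. Put $K'=K:\m$.

We first prove (E1). If $\m K\neq0$, this is Theorem~\ref{thm:waist}(c). Suppose that $\m K=0$, and let $x\in K'\setminus K$. Then $x\m^2=\m K=0$, whereas $x^2\ne0$ because $x^q\ne0$. Hence $x\notin\m^2$. So the natural map $K'/K\to\m/\m^2$ is injective. Both spaces have dimension $n$ by Theorem~\ref{thm:waist}(b), so $K'=\m$ by Nakayama's lemma. For $y\in\m\setminus\m^2$, Theorem~\ref{thm:waist}(b) and \eqref{eq:gens} now give
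\[
y\m=yK'=K=\m K'=\m^2 .
\]

Next we prove (E2). Let $x_1,\dots,x_n$ generate $\m$. By (E1) and induction, $\m^{q+1}=x_i^q\m$ for each $i$. Moreover $(x_1)\cap(x_2)\subseteq\m^2$. Hence
\[
\m^{q+1}\subseteq(x_1^q)\cap(x_2^q)=\bigl((x_1)\cap(x_2)\bigr)^{[q]}\subseteq\m^{2q}\subseteq\m^{q+2},
\]
and so $\m^{q+1}=0$.

If (E3) fails, then after renumbering $x_n^q\in(x_1^q,\dots,x_{n-1}^q)$. The ideal $(x_1,\dots,x_{n-1})\cap(x_n)$ is contained in $\m^2$, so
\[
x_n^q\in\bigl((x_1,\dots,x_{n-1})\cap(x_n)\bigr)^{[q]}\subseteq\m^{2q}=0 .
\]
This contradicts $K\subseteq\m^2$. Thus $A$ is $q$-exceptional, and (iii) holds.

Finally assume (iii), and let $I$ and $J$ be ideals. The equality in $(B_q)$ is trivial when $I$ and $J$ are comparable. This covers the case in which $\m$ is principal, and allows us to assume that $I$ and $J$ are proper. If $\m^{[q]}=0$, both sides of the equality are zero.

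Let $A$ be $q$-exceptional. Then $(\m^2)^{[q]}=0$, so both sides are again zero if $I$ or $J$ lies in $\m^2$. Otherwise $I$ and $J$ both contain $\m^2$, by (E1). In that case we can choose a minimal generating set $x_1,\dots,x_n$ of $\m$ and subsets $X,Y$ of $\{1,\dots,n\}$ such that, modulo $\m^2$, the ideals $I$, $J$ and $I\cap J$ are spanned by the $x_i$ with $i$ in $X$, $Y$ and $X\cap Y$ respectively. Their bracket powers are the $k$-spans of the corresponding elements $x_i^q$. These elements are linearly independent by (E3), so $(I\cap J)^{[q]}=I^{[q]}\cap J^{[q]}$.
\end{proof}

To identify the exceptional rings we use the standard passage from a nonsingular bilinear map to a division algebra with identity.

\begin{proposition}\label{prop:structure}
An Artinian local ring of characteristic $p$ is $q$-exceptional if and only if it is of type {\rm(c)} or {\rm(d)} in Theorem~\ref{thm:main}.
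\end{proposition}

\begin{proof}
Let $(A,\m,k)$ be the ring and put $G=\gr_\m(A)=\bigoplus_j G_j$. By Nakayama's lemma, conditions (E1)--(E3) are together equivalent to the following:
\begin{equation}\label{eq:graded}
\begin{gathered}
yG_1=G_2\ \text{ for every nonzero } y\in G_1,\qquad G_{q+1}=0,\\
\text{the $q$-th powers of elements of $G_1$ span a space of dimension } n .
\end{gathered}
\end{equation}

Suppose that $A$ is $q$-exceptional. For nonzero $y\in G_1$ and $j\ge1$ we have $G_{j+1}=G_2G_{j-1}=yG_j$. Therefore
\[
n=\dim G_1\ge\dim G_2\ge\dots\ge\dim G_q\ge n .
\]
So multiplication by any nonzero element of $G_1$ is a bijection $G_j\to G_{j+1}$ for $1\le j\le q-1$. Fix one such element $y$, and define a product $*$ on $D=G_1$ by
\[
y\,(u*v)=uv .
\]
This product is commutative and $k$-bilinear, has identity $y$, and has no zero-divisors. Thus $D$ is a commutative division algebra of dimension $n$.

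Let $q=2$. By Cohen's structure theorem $A$ has a coefficient field. Since $\m^3=0$, choosing a $k$-complement of $\m^2$ in $\m$ identifies $A$ with $G$. The assignments $u\mapsto ut$ and $yu\mapsto ut^2$ identify $G$ with $A(D)$. The last condition in \eqref{eq:graded} says that $D$ is spanned by its squares. So $A$ is of type (d).

Let $q\ge3$. For $u,v,w\in D$ we have
\[
y^2\bigl((u*v)*w\bigr)=uvw=y^2\bigl(u*(v*w)\bigr),
\]
and multiplication by $y^2$ is injective from $G_1$ to $G_3$. Hence $*$ is associative, and $D$ is a field extension $L$ of $k$ of degree $n$. The assignments $y^{j-1}u\mapsto ut^j$, for $1\le j\le q$, define an isomorphism of graded $k$-algebras
\[
G\cong(k+tL[t])/t^{q+1}L[t].
\]
The last condition in \eqref{eq:graded} becomes $kL^q=L$, which for a finite extension is equivalent to separability. So $A$ is of type (c).

Conversely, for a ring of type (c) or (d) we have $n\ge2$, and \eqref{eq:graded} is immediate from the description of $G$.
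\end{proof}

\begin{remark}\label{rem:perfect}
Let $D$ be a commutative division algebra over a perfect field $k$ of characteristic two, with basis $u_1,\dots,u_n$. Then $\sum c_iu_i^2=(\sum c_i^{1/2}u_i)^2$, which is nonzero unless every $c_i$ vanishes. So $D$ is spanned by its squares.
\end{remark}

We can now prove Theorem~\ref{thm:main}, with the additional conclusion that one of the two ideals may be taken to be principal.

\begin{theorem}\label{thm:full}
For a Noetherian ring $R$ of characteristic $p$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ satisfies $(B_q)$.
\item[(ii)] $R$ satisfies $(B_q')$.
\item[(iii)] $R$ is a finite product of regular rings and Artinian local rings of the types {\rm(a)--(d)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). By Remark~\ref{rem:local} and Proposition~\ref{prop:reduction}, $R$ is regular at every maximal ideal of positive height. The maximal ideals of height zero are finite in number, and each is an open and closed point of $\operatorname{Spec}R$. Hence $R$ is the product of a regular ring, possibly zero, and the localizations at these maximal ideals. Theorem~\ref{thm:artinian} and Proposition~\ref{prop:structure} now give (iii).

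That (iii) implies (i) follows from the same two results, the theorem of Kunz, and Remark~\ref{rem:local}. That (i) implies (ii) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FOR}]
In an Artinian ring, the intersection of any family of ideals equals the intersection of a finite subfamily. So for such a ring \eqref{eq:FOR} is equivalent to $(B_p)$. For any ring, \eqref{eq:FOR} implies $(B_p)$. Both assertions now follow from Theorem~\ref{thm:full} and Remark~\ref{rem:local}.
\end{proof}

\begin{corollary}\label{cor:gor}
Let $(A,\m,k)$ be an Artinian local ring of characteristic $p$. Assume that $A$ is Gorenstein or that $k$ is algebraically closed. Then $A$ satisfies $(B_q)$ if and only if $\m^{[q]}=0$ or $\m$ is principal.
\end{corollary}

\begin{proof}
We must show that $A$ is not $q$-exceptional. If it were, its socle would contain $\m^q$, which has dimension $n\ge2$, so $A$ would not be Gorenstein. Moreover, for linearly independent $y,z\in G_1$, each of the maps $z-\lambda y\colon G_1\to G_2$ with $\lambda\in k$ would be bijective. Then $y^{-1}z$ would have no eigenvalue in $k$, so $k$ would not be algebraically closed.
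\end{proof}

\section{Examples of exceptional rings}

\begin{example}\label{ex:field}
Let $L\ne k$ be a finite extension of a field $k$ of characteristic $p$, and for $N\ge1$ put
\[
A_N=(k+tL[t])/t^{N+1}L[t].
\]
These rings are truncations of $k+tL[\![t]\!]$, a standard example of a Noetherian pseudo-valuation domain \cite{HeHo}. Each of them satisfies (E1). By Theorem~\ref{thm:artinian}, $A_N$ satisfies $(B_q)$ if and only if either $N<q$, or $N=q$ and $L$ is separable over $k$.

The smallest exceptional ring is obtained from $k=\mathbb F_2$, $L=\mathbb F_4$ and $N=q=2$. It is the ring
\[
\mathbb F_2[x,y]\big/\bigl((x^2+xy+y^2)+(x,y)^3\bigr)
\]
with $32$ elements. It is Frobenius Ohm--Rush, although its ideals do not form a chain and $\m^{[2]}\ne0$.
\end{example}

\begin{example}
Condition $(B_q)$ is not preserved by finite \'etale extensions. In Example~\ref{ex:field} let $L$ be a separable quadratic extension of $k$. Then $A_q$ satisfies $(B_q)$, and
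\[
A_q\otimes_kL\cong L[u,v]\big/\bigl((uv)+(u,v)^{q+1}\bigr).
\]
In this ring take $I=(u)$ and $J=(u+v^2)$. Then $I^{[q]}=J^{[q]}=(u^q)\ne0$. Since $v^2\notin(u)$, we have $I\cap J\subseteq(u,v)^2$, and so $(I\cap J)^{[q]}=0$.
\end{example}

The description in type (c) concerns the associated graded ring. The next example shows that it cannot be replaced by the same description of the ring itself.

\begin{example}
Let $q\ge3$, let $k$ be a finite field, and let $L$ be an extension of degree $n\ge2q-2$. Put $G=(k+tL[t])/t^{q+1}L[t]$. We claim that there is a $q$-exceptional ring $A$ with $\gr_\m(A)\cong G$ and $A\not\cong G$.
\end{example}

\begin{proof}
Let $\theta\colon L\times L\to L$ be a symmetric $k$-bilinear map. Define a $k$-algebra $A_\theta$ on the underlying space of $G$ by changing the product of two elements $f,g$ of the maximal ideal to
\[
fg+\theta(f_1,g_1)\,t^q,
\]
where $f_1$ and $g_1$ are the coefficients of $t$. Products of three elements of the maximal ideal are unchanged, so $A_\theta$ is associative. Since $q\ge3$, its associated graded ring is $G$. Thus $A_\theta$ is $q$-exceptional.

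Suppose that $A_\theta\cong G$. The finite field $k$ is the only coefficient field of either ring. Hence $\m^2$ has a $k$-complement $V$ in the maximal ideal $\m$ of $A_\theta$ such that the products of two elements of $V$ span a space $W$ of dimension $n$. Write
\[
V=\Bigl\{\,\sum_{i=1}^q\psi_i(u)t^i : u\in L\Bigr\},
\]
with $k$-linear maps $\psi_i\colon L\to L$ and $\psi_1=\mathrm{id}$. The space $W$ maps isomorphically onto $\m^2/\m^3=Lt^2$. So the product of the elements of $V$ corresponding to $u$ and $v$ is a $k$-linear function of $uv$. Comparing coefficients of $t^q$, we find a $k$-linear map $\chi\colon L\to L$ with
\[
\theta(u,v)=\chi(uv)-\sum_{i=1}^{q-1}\psi_i(u)\psi_{q-i}(v).
\]
Thus $\theta$ is determined by the $q-1$ linear maps $\chi,\psi_2,\dots,\psi_{q-1}$, and at most $|k|^{(q-1)n^2}$ maps $\theta$ arise in this way. The number of symmetric bilinear maps is $|k|^{n^2(n+1)/2}$, which is larger because $n+1>2(q-1)$.
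\end{proof}

\begin{example}
A finite commutative division algebra is also called a \emph{commutative semifield}. If $D\ne\mathbb F_2$ is one of order $N=2^n$, regarded as an $\mathbb F_2$-algebra, then $A(D)$ is a Frobenius Ohm--Rush ring of order $2N^2$, by Remark~\ref{rem:perfect} and Corollary~\ref{cor:FOR}.

An isomorphism $A(D)\cong A(D')$ induces linear bijections $\alpha,\beta\colon D\to D'$, on $\m/\m^2$ and $\m^2$ respectively, such that $\beta(uv)=\alpha(u)\alpha(v)$. So $D$ and $D'$ are isotopic, and they coordinatize isomorphic projective planes. Kantor \cite{Ka} proved that the number of pairwise nonisomorphic planes of even order $N$ coordinatized by commutative semifields is not bounded by any polynomial in $N$. Consequently the number of nonisomorphic finite rings of type (d) is not bounded by any polynomial in their order.

By contrast, for $q\ge3$ the associated graded ring of a finite $q$-exceptional ring is determined by its residue field and its embedding dimension.
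\end{example}

\begin{remark}
Lemma~\ref{lem:kernel} needs no chain condition, but Lemma~\ref{lem:power} and the count of lengths in Theorem~\ref{thm:waist} do. We do not know a classification of the non-Noetherian local rings that satisfy $(B_q)$.
\end{remark}

\begin{thebibliography}{DEST}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[CHH]{CHH} A. Corso, W. Heinzer and C. Huneke, \emph{A generalized Dedekind--Mertens lemma and its converse}, Trans. Amer. Math. Soc. \textbf{350} (1998), 5095--5109.

\bibitem[DEST]{DEST} R. Datta, N. Epstein, K. Schwede and K. Tucker, \emph{Variants on Frobenius intersection flatness and applications to Tate algebras}, preprint, 2025.

\bibitem[E1]{E1} N. Epstein, \emph{Regularity and intersections of bracket powers}, Czechoslovak Math. J. \textbf{72} (2022), 593--599.

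\bibitem[E2]{E2} N. Epstein, \emph{The Ohm--Rush content function IV: Geometry, fibers, and transitivity}, preprint, 2026, arXiv:2612.39988.

\bibitem[HeHo]{HeHo} J. R. Hedstrom and E. G. Houston, \emph{Pseudo-valuation domains}, Pacific J. Math. \textbf{75} (1978), 137--147.

\bibitem[HH]{HH} W. Heinzer and C. Huneke, \emph{Gaussian polynomials and content ideals}, Proc. Amer. Math. Soc. \textbf{125} (1997), 739--745.

\bibitem[Ka]{Ka} W. M. Kantor, \emph{Commutative semifields and symplectic spreads}, J. Algebra \textbf{270} (2003), 96--114.

\bibitem[KLZ]{KLZ} M. Katzman, G. Lyubeznik and W. Zhang, \emph{On the discreteness and rationality of $F$-jumping coefficients}, J. Algebra \textbf{322} (2009), 3238--3247.

\bibitem[Ku]{Ku} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[OR]{OR} J. Ohm and D. E. Rush, \emph{Content modules and algebras}, Math. Scand. \textbf{31} (1972), 49--68.

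\end{thebibliography}

\end{document}
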